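# Irreducible even 4-manifolds with cyclic fundamental group of even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ be even. Consider closed 4-manifolds with fundamental group $\mathbb Z_n$, even intersection form, nonzero signature and $2e\ge 3|\sigma|$. We show that every set of invariants allowed by Rokhlin's theorem is realized by infinitely many irreducible smooth structures. For $n=2$ this removes all exceptions of nonzero signature, including several infinite families, from the theorems of Arabadji and Morgan. Using a recent example of Baykur, we obtain the same conclusion in signature zero when $b_2^+\ge 3$.

## 1. Introduction

Four-manifolds are smooth, connected and oriented, and are closed unless they arise as complements or neighbourhoods. A 4-manifold is *irreducible* if every smooth connected sum decomposition has a summand homeomorphic to $S^4$.

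Let $\pi_1(X)=\mathbb Z_n$ with $n$ even, and let $\widetilde X$ be the universal cover. Since $H_2(\mathbb Z_n)=0$, the map $H_2(\widetilde X)\to H_2(X)$ is onto. So $X$ has even intersection form exactly when $\widetilde X$ is spin. Such an $X$ has *type (ii)* if it is spin, and *type (iii)* otherwise. If we orient it so that $\sigma\le0$, its form is
$$Q_{a,b}=a(-E_8)\oplus bH,\qquad a,b\ge 0,$$
and $c_1^2:=2e+3\sigma=4(b-2a+1)$. The numbers $n,a,b$ and the type determine $X$ up to homeomorphism [HK, Theorem C]. In type (ii), $a$ is even by Rokhlin's theorem.

### Previous results

For $n=2$, Arabadji and Morgan [AM] construct an irreducible manifold with form $Q_{a,b}$ in the following cases.

* **Type (ii):** $a$ is even and $b\ge 2a-1$, with 17 exceptions. The exceptions are $a=2$, $b=4,6,\dots,14$, and $a=0$, $1\le b\le 11$.
* **Type (iii):** either $b$ is odd, $a\neq0$ and $b\ge 2a-1$; or $b$ is even, $a\notin\{0,1,2,4,6,8\}$ and $b>2a+6$. There are 24 further exceptions. Their constructions also reach even $b\ge 2a$ for odd $a\geq5$.

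Earlier examples with $b$ odd include homotopy Enriques surfaces [O] and Torres's spin symplectic manifolds with cyclic fundamental group [To].

In signature zero, Baykur [Ba] recently constructed symplectic manifolds homeomorphic to $\#_3(S^2\times S^2)$, improving on [BH]. He applies them to the signature zero geography with cyclic fundamental group. He also realizes $Q_{0,1}$ in type (iii) with $n=2$.

For *odd* forms, infinite families of smooth structures are constructed in [BSS1] for $n\equiv2\pmod 4$ and in [LT] for $4\mid n$.

### Results

**Theorem A.** *Let $n\geq2$ be even, $a\ge1$ and $b\ge 2a-1$. Choose type (ii) or type (iii), with $a$ even in type (ii). Then there are infinitely many pairwise non-diffeomorphic irreducible 4-manifolds of that type with fundamental group $\mathbb Z_n$ and form $Q_{a,b}$. They are all homeomorphic, and their universal covers are symplectic.*

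The range is sharp for manifolds whose universal cover is symplectic in the given orientation. Indeed, a spin symplectic manifold is minimal, so it has $c_1^2\ge0$ when $b_2^+>1$ [Ta2]. Reversing orientation gives the irreducible examples of positive signature.

**Theorem B.** *The same conclusion holds, in both types, for $a=0$ and $b\ge3$.*

Theorem A is the main new result. It improves [AM] in three ways.

1. It has no exceptions. For $n=2$ it supplies the six missing spin forms of signature $-16$ and all missing type (iii) forms of nonzero signature. The latter include the five lines with $a\in\{1,2,4,6,8\}$ and $b$ even, and the strip with $a,b$ even and $2a\le b\le 2a+6$. The smallest case with $b$ even is $-E_8\oplus2H$, the homeomorphism type of the connected sum of an Enriques surface with $S^2\times S^2$.
2. It gives infinitely many irreducible structures in every case.
3. It covers every cyclic group of even order. This includes $4\mid n$ with $b$ even, which the circle sums of [BSS1] do not reach.

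The proof of Theorem A uses only the standard results listed in Section 2. Theorem B uses in addition one manifold from the preprint [Ba]. It overlaps with Baykur's results, and I claim no priority for the cases he covers.

I do not treat $a=0$, $b\in\{1,2\}$. For $n=2$ and $a=b=0$, the two rational homology spheres $(S^2\times S^2)/\mathbb Z_2$ of [AM, §3.2] are irreducible, since a simply connected summand would have $b_2=0$. Together with Baykur's example for $Q_{0,1}$, this leaves **at most three** cases of the problem studied in [AM]: the form $H$ in type (ii), and $2H$ in both types.

### Method and credit

We use the equivariant double of Baykur, Stipsicz and Szabó [BSS1], including their idea of choosing the gluing involution to kill an abelian fundamental group. Invariant tori in the neck of such a double are used for torus surgery in [BSS2]. Our Luttinger surgeries follow the pattern of [FPS, BK, BH].

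We arrange that an invariant torus in the neck has simply connected complement. Sums along its quotient then change $e$, $\sigma$, the group and the smooth structure independently. This reduces Theorem A to six starting examples. The one with form $-E_8\oplus 2H$ comes from a characteristic surface of genus four in a blown-up elliptic ruled surface.

## 2. Tools

**(G) Symplectic sums** [G, Theorem 1.4, Proposition 1.2, Lemma 1.6]. The sum of two symplectic 4-manifolds along symplectic tori of square zero is symplectic, for any orientation-reversing bundle isomorphism of the normal circle bundles. One first rescales one form, possibly by a negative constant. Symplectic surfaces disjoint from the tori stay symplectic, and $e$ and $\sigma$ add. If both manifolds are spin, the gluing over any given identification of the tori can be chosen so that the sum is spin.

Disjoint Lagrangian tori with linearly independent real homology classes become symplectic after an arbitrarily small perturbation of the form.

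**(L) Luttinger surgery** [ADK]. Let $L$ be a Lagrangian torus with meridian $\mu$, and let $\lambda$ be the Lagrangian push-off of a primitive curve on $L$. Regluing $\nu L$ so that $\mu\lambda$ bounds a disk gives a symplectic manifold with the same $e$ and $\sigma$. The form is unchanged outside $\nu L$.

**(SW) Seiberg–Witten invariants.** Let $N$ be simply connected with $b_2^+>1$, and regard $SW_N$ as an element of $\mathbb Z[H_2(N)]$. It is nonzero if $N$ is symplectic [Ta1]. It vanishes if $N$ is a connected sum of two manifolds with $b_2^+>0$ [GS, §2.4].

Let $T\subset N$ be a torus of square zero with simply connected complement. For a knot $K$ with exterior $E_K$, put
$$N_K=(N-\nu T)\cup (S^1\times E_K),$$
gluing the longitude of $K$ to the meridian of $T$. Then $SW_{N_K}=SW_N\cdot\Delta_K(t^2)$, where $t$ is the group element $[T]$. If $N$ and $T$ are symplectic and $K$ is fibred, then $N_K$ is symplectic. See [FS1] and [FS2, Lecture 3].

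**(S) Spin structures.** Spin structures on a closed oriented surface $\Sigma$ correspond to quadratic refinements $q$ of the intersection form on $H_1(\Sigma;\mathbb Z_2)$ [J]. The correspondence is natural under diffeomorphisms, including those reversing orientation. Twisting by $\alpha\in H^1(\Sigma;\mathbb Z_2)$ replaces $q$ by $q+\alpha$.

For a map $f\colon\Sigma\to S^1$, pulling back by $(p,z)\mapsto(p,f(p)z)$ twists a spin structure on $\Sigma\times D^2$ by $[f] \bmod 2$. This is because a full rotation generates $\pi_1SO(4)$.

## 3. Marked manifolds

**Definition.** Let $\pi_1(X)=\mathbb Z_n$ with $n$ even. A *marking* of $X$ is an embedded torus $T$ of square zero such that:

* its preimage $\widetilde T\subset\widetilde X$ is connected and has simply connected complement;
* $\widetilde X$ is spin and has a symplectic form, inducing its orientation, for which $\widetilde T$ is symplectic.

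We require no compatibility between the symplectic form and the deck group.

For a marking, $\pi_1(X-T)\to\pi_1(X)$ is an isomorphism and $\pi_1(T)\to\pi_1(X)$ is onto. Choose a basis $c,u$ of $\pi_1(T)$ with $c\mapsto0$ and $u$ mapping to a generator. For any framing of $T$, with meridian $\mu$,
$$\pi_1(\partial\nu T)\to\pi_1(X-\nu T)\ \text{ is onto, with kernel }\langle c,\ u^n,\ \mu\rangle. \tag{1}$$

**Lemma 1.** *If a connected oriented closed surface $S$ in a 4-manifold $N$ has simply connected complement, then some integral class has intersection number one with $S$. If $(X,T)$ is marked and $X$ is not spin, then $X-T$ is not spin.*

*Proof.* The first claim follows from the exact sequence
$$H_2(N)\to H_2(N,N-S)=\mathbb Z\to H_1(N-S)=0.$$
If $X-T$ is spin and $X$ is not, then $w_2(X)$ is dual to $[T]$. Hence $w_2(\widetilde X)$ is dual to $[\widetilde T]$, which is nonzero mod 2 by the first claim. This is a contradiction. ∎

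**Proposition 2.** *If $X$ has a marking, then infinitely many pairwise non-diffeomorphic irreducible manifolds with symplectic universal covers are homeomorphic to $X$.*

*Proof.* By Lemma 1, $[\widetilde T]$ and hence $[T]$ are rationally nonzero. Since $[T]^2=0$, we have $b_2^+(X)\ge1$. Thus $b_2^+(\widetilde X)=n(b_2^+(X)+1)-1\geq3$.

Let $K$ be the $(2,2m+1)$ torus knot. Form
$$X_K=(X-\nu T)\cup(S^1\times E_K),$$
gluing the circle factor to $u$, the meridian of $K$ to $c$, and the longitude to $\mu^{\pm1}$. The meridian normally generates the knot group, so (1) gives $\pi_1(X_K)=\mathbb Z_n$. The universal cover unwraps the circle factor. It is therefore a knot surgery $\widetilde X_K$ on $\widetilde T$, and it is symplectic.

The set of spin structures on the boundary that extend over $S^1\times E_K$ is the same for all knots, including the unknot. Hence $\widetilde X_K$ is spin, and $X_K$ is spin if $X$ is. If $X$ is not spin, neither is $X_K$, by Lemma 1. Since $e$ and $\sigma$ are unchanged, $X_K$ is homeomorphic to $X$ by [HK].

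Suppose that $X_K=A\# B$. A finite group is not a nontrivial free product, so we may assume $\pi_1(B)=1$. Then $\widetilde X_K=\widetilde A\,\#\,nB$, and $B$ is spin. If $b_2(B)>0$, Donaldson's theorem [D] gives $b_2^+(B)>0$. Since $n\ge2$, this forces $SW_{\widetilde X_K}=0$, a contradiction. So $B$ is homeomorphic to $S^4$ [F], and $X_K$ is irreducible.

Finally, choose a coset of $\mathbb Z[\widetilde T]\subset H_2(\widetilde X)$ on which $SW_{\widetilde X}$ is nonzero. On this coset, $SW_{\widetilde X}$ is a monomial times a nonzero Laurent polynomial in $t$. The extreme exponents of $\Delta_K(t^2)$ differ by $4m$. So $\widetilde X_K$ has two distinct basic classes whose difference has divisibility at least $4m$. Any one manifold has finitely many basic classes. Hence the $\widetilde X_K$, and therefore the $X_K$, represent infinitely many diffeomorphism types. ∎

It remains to construct one marked manifold for each set of invariants.

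## 4. Marked doubles

Let $(Z,\omega)$ be symplectic, and let $\Sigma\subset Z$ be a connected symplectic surface of genus $g\geq1$ and square zero. Assume that $G=\pi_1(Z-\Sigma)$ is abelian and that the meridian of $\Sigma$ is trivial in $G$. Then $G=\pi_1(Z)$, and inclusion gives a homomorphism $h\colon H_1(\Sigma)\to G$.

Let $r$ be an orientation-reversing involution of $\Sigma$. Let $\gamma$ be a nonseparating simple closed curve that $r$ maps to itself, preserving its orientation. Assume that
$$H_1(\Sigma-\gamma)\to G\oplus G,\qquad \delta\mapsto\big(h(\delta),\,h(r\delta)\big),\quad\text{is onto.}\tag{2}$$

**Proposition 3.**

(a) *Suppose that, for some framing of $\Sigma$, there is a spin structure on $Z-\Sigma$ whose restriction to the push-off of $\Sigma$ is $r$-invariant. Then there is a marked manifold $X$ with*
$$\pi_1(X)=\mathbb Z_2,\qquad e(X)=e(Z)+2g-2,\qquad\sigma(X)=\sigma(Z).$$

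(b) *If $Z$ is spin and $r$ has no fixed points, then such an $X$ exists in each of the types (ii) and (iii).*

*Proof.* (a) By Moser's theorem, after moving $r$ and $\gamma$ by an isotopy of $\Sigma$, we may assume $r^*\omega_\Sigma=-\omega_\Sigma$. Choose a symplectic product neighbourhood $\Sigma\times D^2$ inducing the given framing. Its complement of $\Sigma$ is
$$A=\Sigma\times(0,\varepsilon)\times S^1,\qquad \omega=\omega_\Sigma+d\rho\wedge d\theta.$$
Define
$$\Phi_\kappa(p,\rho,\theta)=(r(p),\ \varepsilon-\rho,\ \theta+\kappa\pi).$$
Here $\kappa=1$; if $r$ is free we also allow $\kappa=0$. In either case $\Phi_\kappa$ is a free involution of $A$ with $\Phi_\kappa^*\omega=-\omega$.

Glue $(Z-\Sigma,\omega)$ to $(Z-\Sigma,-\omega)$ along $A$ by $\Phi_\kappa$. The result is a closed symplectic manifold $N_\kappa$ with $e=2e(Z)+4g-4$ and $\sigma=2\sigma(Z)$. Exchanging the two copies is a free orientation-preserving involution $\tau$, equal to $\Phi_\kappa$ on $A$. Put $X_\kappa=N_\kappa/\tau$.

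On $A$, the given spin structure $s$ is the product of a spin structure on $\Sigma$ and one on the annulus. The map $\Phi_\kappa$ preserves each factor. So $N_\kappa$ is spin.

The torus $\widetilde T=\gamma\times\{\varepsilon/2\}\times S^1$ is Lagrangian. The involution preserves it and its orientation, so $T=\widetilde T/\tau$ is a torus of square zero.

The hypersurface $\rho=\varepsilon/2$ cuts $N_\kappa-\widetilde T$ into two pieces, each with fundamental group $G$. They meet in the connected set $(\Sigma-\gamma)\times S^1$. By van Kampen's theorem, $\pi_1(N_\kappa-\widetilde T)$ is generated by the two copies of $G$. For every $\delta\in H_1(\Sigma-\gamma)$, the element $h(\delta)$ of the first copy equals the element $h(r\delta)$ of the second. By (2), both copies die.

Thus $N_\kappa-\widetilde T$ and $N_\kappa$ are simply connected. By Lemma 1 and (G), a perturbation of the form makes $\widetilde T$ symplectic. So $T$ is a marking of $X_\kappa$.

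(b) The surface $\Sigma$ has an $r$-invariant spin structure: take the one induced by an immersion of $\Sigma/r$ in $\mathbb R^3$. Fix a spin structure $s$ on $Z$. By (S), we can choose the framing so that $s$ induces this invariant structure on $\Sigma$. Then (a) gives marked manifolds $X_0$ and $X_1$. We show that exactly one of them is spin.

View a spin structure as a double cover of the oriented frame bundle. The two lifts of $\tau$ to the unique spin structure of $N_\kappa$ have the same square, $\pm1$. The quotient $X_\kappa$ is spin exactly when this square is $+1$. The sign can be computed on $A$, from a lift $\widehat\Phi_\kappa$ of $\Phi_\kappa$ to $s$.

Let $R_t$ be rotation of $\theta$ by $t$, and let $\widehat R_t$ be its continuous lift starting at the identity. Since $R_t$ commutes with $\Phi_0$, continuity shows that $\widehat R_t$ commutes with $\widehat\Phi_0$.

Both $s$ and $R_t$ extend over $\Sigma\times D^2$. At a point of $\Sigma\times\{0\}$, the derivative of $R_t$ makes one full rotation as $t$ runs from $0$ to $2\pi$. Hence $\widehat R_{2\pi}=-1$. Taking $\widehat\Phi_1=\widehat\Phi_0\widehat R_\pi$ gives $\widehat\Phi_1^{\,2}=-\widehat\Phi_0^{\,2}$. ∎

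## 5. Changing the invariants

**Definition.** A *connector of degree $k\ge1$* is a spin symplectic manifold $U$ with disjoint symplectic tori $T_1,T_2$ of square zero, a basis $c,u$ of $\pi_1(T_1)$, and a homomorphism $\psi\colon\pi_1(U)\to\mathbb Z$, such that:

* $\psi(u)=k$ and $\psi(\pi_1T_2)=\mathbb Z$;
* the kernel of the composite $\pi_1(U-T_2)\to\pi_1(U)\to\mathbb Z$ is the normal closure of $c$.

**Proposition 4.** *Let $(X,T)$ be marked with group $\mathbb Z_2$, and let $U$ be a connector of degree $k$. For a suitable gluing, $X'=X\#_{T=T_1}U$ has group $\mathbb Z_{2k}$, is marked by $T_2$, and has the same type as $X$.*

*Proof.* Identify $T$ with $T_1$ so that the bases $c,u$ match. For any gluing over this identification, (1) and van Kampen's theorem give
$$\pi_1(X'-T_2)=\pi_1(U-T_2)/\langle\!\langle c,u^2\rangle\!\rangle=\mathbb Z_{2k}.$$
The meridian of $T_2$ is trivial in this group, because $\psi$ is defined on $\pi_1(U)$. So $\pi_1(X')=\mathbb Z_{2k}$ too. The preimage of $T_2$ in the universal cover is connected and has simply connected complement.

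Let $\widehat U\to U$ be the cover defined by $\psi\bmod 2k$. The preimage of $T_1$ consists of $k$ tori, each a double cover of $T_1$. The universal cover $\widetilde X'$ is the sum of $\widehat U$ with one copy of $(\widetilde X,\widetilde T)$ along each of them. By (G) it is symplectic, and the preimage of $T_2$ is symplectic.

If $X$ is spin, choose the gluing so that $X'$ is spin. This finishes the proof in type (ii).

Suppose $X$ has type (iii). By Lemma 1, $X'$ is not spin for any gluing. We must choose the gluing so that $\widetilde X'$ is spin.

Pull back a spin structure from $U$ to $\widehat U$. On one of the $k$ gluing 3-tori, compare it with the spin structure of $\widetilde X$. Their difference is a class $d\in H^1(T^3;\mathbb Z_2)$. It vanishes on the meridian, since both structures extend over the normal disks. So $d$ is determined by $d(c)$ and $d(u^2)$.

By (S), changing the gluing downstairs by one normal rotation along $c$ changes $d(c)$. We may therefore assume $d(c)=0$.

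The homomorphism $\psi/(2k)\bmod 2$ on $\pi_1(\widehat U)$ is a deck-invariant class in $H^1(\widehat U;\mathbb Z_2)$. It is $0$ on $c$ and $1$ on $u^2$. Twisting by it if necessary, we obtain a deck-invariant spin structure on $\widehat U$ with $d=0$.

The deck group permutes the $k$ gluing 3-tori transitively, and $\widetilde X-\widetilde T$ has a unique spin structure. So the spin structures match on all $k$ of them, and $\widetilde X'$ is spin. ∎

**Lemma 5.** *For every $k\ge1$ there is a connector of degree $k$ with $e=\sigma=0$.*

*Proof.* Take $U=(\mathbb R/\mathbb Z)^2\times(\mathbb C\cup\{\infty\})$ with a product form. Put $T_2=T^2\times\{\infty\}$, and let $T_1$ be the image of the embedding
$$(s,t)\mapsto(s,\ kt,\ e^{2\pi it}).$$
The form pulls back to $k\,ds\wedge dt$, and $[T_1]=k[T_2]$. Let $c,u$ be the $s$- and $t$-circles, and let $\psi$ be induced by the second coordinate of $T^2$. Since $U-T_2=T^2\times\mathbb C$, all the conditions hold. ∎

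## 6. Three surgeries on products

**Lemma 6.**

(a) *Let $M$ be a spin symplectic manifold containing a symplectic torus of square zero with simply connected complement. Then there is a spin symplectic manifold $Z$ with $e(Z)=e(M)$ and $\sigma(Z)=\sigma(M)$, containing a symplectic surface $\Sigma$ of genus two and square zero. Moreover, $\pi_1(Z-\Sigma)=\mathbb Z$, the meridian of $\Sigma$ is trivial in this group, and $h\colon H_1(\Sigma)\to\mathbb Z$ is onto.*

(b) *There is a connector of degree one with $(e,\sigma)=(4,0)$.*

(c) *There is a connector of degree one with $(e,\sigma)=(24,-16)$.*

*Proof.* Let $P$ be a surface of genus two with standard curves $a_1,b_1,a_2,b_2$. Let $Q$ have genus one or two, with standard curves $x_i,y_i$. Curves with different indices lie in disjoint handles, and a prime denotes a nearby parallel copy.

Give $P\times Q$ a product form and consider the following disjoint Lagrangian tori. The last three occur only when $Q$ has genus two.

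| $i$ | torus $L_i$ | surgery curve $\lambda_i$ | dual torus $D_i$ |
|---|---|---|---|
| 0 | $a_1\times x_1$ | none | $b_1\times y_1$ |
| 1 | $b_1\times x_1'$ | $b_1$ | $a_1\times y_1$ |
| 2 | $a_2\times y_1$ | $y_1$ | $b_2\times x_1$ |
| 3 | $b_2\times y_1'$ | $b_2$ | $a_2\times x_1$ |
| 4 | $a_2\times x_2$ | $a_2$ | $b_2\times y_2$ |
| 5 | $a_1\times x_2$ | $x_2$ | $b_1\times y_2$ |
| 6 | $a_1'\times y_2$ | $y_2$ | $b_1\times x_2$ |

In the last column we use further parallel copies, taken outside the thin annulus between a curve and its primed copy. Then $D_i$ meets $L_i$ transversely once and misses the other $L_j$. Let $W$ be the exterior of all the $L_i$, and let $\mu_i$ be their meridians.

*Fundamental group.* Remove from $P$ the standard curves, the primed curve and the thin annulus between the parallel pair. Call the result $P_0$, and define $Q_0$ in the same way. Both are connected, and $P\times Q_0$ and $P_0\times Q$ miss all the $L_i$.

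It follows that a standard curve $\xi\subset P$ determines a single conjugacy class in $\pi_1(W)$. This class is represented by $\xi''\times\{q\}$ for any parallel copy $\xi''$ and any $q\in Q_0$. The same holds for standard curves in $Q$.

The Lagrangian framing is the product framing. So the push-offs of the factors of each $L_i$ represent these classes, as do the two factors of each $D_i$. The punctured $D_i$ expresses $\mu_i$, up to conjugacy and inversion, as a commutator of conjugates of its factors. Hence $\mu_i$ dies in any quotient of $\pi_1(W)$ in which one factor of $D_i$ dies.

Let $\Gamma$ be the quotient of $\pi_1(W)$ by $x_1$ and by the surgery relations $\mu_i\lambda_i$ for $i\ge1$. Reading the table, and omitting absent tori, we see that the following elements die in turn:
$$x_1\ \Rightarrow\ \mu_2,\mu_3\ \Rightarrow\ y_1,b_2\ \Rightarrow\ \mu_0,\mu_1,\mu_4\ \Rightarrow\ \lambda_1=b_1,\ \lambda_4\ \Rightarrow\ \mu_5,\mu_6\ \Rightarrow\ \lambda_5,\lambda_6 .$$
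All meridians die, so $\Gamma=\pi_1(P\times Q)/\langle\!\langle x_1,\lambda_i\rangle\!\rangle$. Therefore
$$\Gamma=\begin{cases}\text{the free group on }a_1,a_2,& Q\text{ of genus one},\\ \mathbb Z,\text{ generated by } a_1,& Q\text{ of genus two}.\end{cases}\tag{3}$$

When $Q$ has genus one, the argument and (3) are unchanged if we first remove from $Q$ a small disk in $Q_0$, disjoint from all the curves used. Its boundary is a commutator of $x_1$ and $y_1$, and so dies in $\Gamma$.

*Spin and symplectic structures.* Perform the Luttinger surgeries $(L_i,\lambda_i)$ for any set of indices $i\geq1$. The obstruction to extending a spin structure of $P\times Q$ over the $i$-th reglued $T^2\times D^2$ lies in $\mathbb Z_2$. Twisting by $\alpha\in H^1(P\times Q;\mathbb Z_2)$ changes it by $\alpha(\lambda_i)$. The $\lambda_i$ are linearly independent mod 2, so all the obstructions can be made to vanish. Thus the surgered manifold is spin.

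The unsurgered $L_i$ keep their duals. By (G) we can make them symplectic, keeping a chosen fibre $P\times\{q\}$, $q\in Q_0$, symplectic. All sums below are taken with spin gluings.

(a) Let $Q$ have genus one. Surger $L_1,L_2,L_3$, sum with $M$ along $L_0$, and put $\Sigma=P\times\{q\}$. The sum kills exactly the normal closure of $a_1,x_1,\mu_0$. By the punctured version of (3), $\pi_1(Z-\Sigma)$ is infinite cyclic, generated by $a_2$, and the meridian of $\Sigma$ is trivial.

(b) Let $Q$ have genus two, and surger $L_1,\dots,L_6$. Put $T_2=L_0$, and let $T_1$ be a product push-off close enough to be symplectic. Take $c=x_1$ and $u=a_1$. By (3), $\pi_1(U-T_2)/\langle\!\langle c\rangle\!\rangle$ is infinite cyclic, generated by $u$. The meridian $\mu_0$ dies in this quotient, so the quotient map descends to the required $\psi$ on $\pi_1(U)$.

(c) Let $Q$ have genus one. Surger $L_1$ and $L_3$, and sum $L_2$ with a regular fibre of an elliptic K3 surface. The complement of that fibre is simply connected, so the sum kills $a_2,y_1,\mu_2$. In particular it imposes $\mu_2\lambda_2=1$. Define $T_1,T_2,c,u$ as in (b). Then
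$$\pi_1(U-T_2)/\langle\!\langle c\rangle\!\rangle=\Gamma/\langle\!\langle a_2\rangle\!\rangle=\mathbb Z,$$
generated by $u$, and we conclude as in (b). ∎

## 7. The starting examples

### Signature divisible by 16

**Proposition 7.** *Let $M$ be as in Lemma 6(a). In each of the types (ii) and (iii), there are marked manifolds with group $\mathbb Z_2$, signature $\sigma(M)$, and Euler characteristics $e(M)$ and $e(M)+2$.*

*Proof.* For Euler characteristic $e(M)$, apply Proposition 3(b) to $M$ and its torus. Use $r(x,y)=(x+\frac12,-y)$ on $(\mathbb R/\mathbb Z)^2$ and $\gamma=\{y=0\}$. Here $G=1$, so (2) holds.

For $e(M)+2$, take $(Z,\Sigma)$ from Lemma 6(a). View a surface of genus two as the orientation cover of the connected sum of a Klein bottle and $\mathbb{RP}^2$, with deck transformation $r$. Let $\bar\delta$ be a two-sided nonseparating curve in the Klein bottle summand, and let $\bar\gamma$ be the one-sided curve in the $\mathbb{RP}^2$ summand. The two curves are disjoint, and each has connected nonorientable complement.

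The preimage $\gamma$ of $\bar\gamma$ is therefore a single nonseparating curve. The involution $r$ acts freely on it, so preserves its orientation. The preimage of $\bar\delta$ is a pair $\delta,r\delta$ of disjoint curves that miss $\gamma$ and together do not separate the surface.

Hence some epimorphism from the first homology to $\mathbb Z$ sends $\delta\mapsto1$ and $r\delta\mapsto0$. The mapping class group acts transitively on epimorphisms to $\mathbb Z$. We may thus identify our surface with $\Sigma$ so that this epimorphism is $h$.

The map in (2) now sends $\delta$ to $(1,0)$ and $r\delta$ to $(0,1)$. Apply Proposition 3(b). ∎

### Signature $-8$

**Proposition 8.** *There are marked manifolds of type (iii) with group $\mathbb Z_2$ and $(e,\sigma)=(12,-8)$ and $(14,-8)$.*

*Proof.* By Rokhlin's theorem, any marked manifold of signature $-8$ has type (iii). So it suffices to apply Proposition 3(a).

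For $(12,-8)$, let $\Sigma$ be a regular fibre of $Z=E(1)$. Its complement is simply connected. The complement is also spin, because $\Sigma$ is dual to $w_2$. Take $r(x,y)=(x,-y)$ and $\gamma=\{y=0\}$. Since $r$ acts trivially on $H_1(\Sigma;\mathbb Z_2)$, it preserves every spin structure, and Proposition 3(a) applies.

For $(14,-8)$ we construct the surface, the involution and the spin structure in turn.

*Step 1: a characteristic surface of genus four.* Let $\Lambda\subset\mathbb C$ be a lattice, and put $V=\frac12\Lambda/\Lambda\cong\mathbb Z_2^2$. Let $V$ act on $\mathbb C/\Lambda$ by translations. Let its three nonzero elements $v_1,v_2,v_3$ act on $S^2$ by the half-turns about the coordinate axes $e_1,e_2,e_3$. The quotient
$$R=(\mathbb C/\Lambda\times S^2)/V$$
is a Kähler surface and an $S^2$-bundle over a torus, with $\pi_1(R)=\frac12\Lambda$.

The two holonomies lift to anticommuting elements of $SU(2)$. So this is the nontrivial $S^2$-bundle. Its homology is torsion-free, and $w_2(R)$ is dual to a fibre $f$.

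For $i=1,2$, let $C_i$ be the image of $\mathbb C/\Lambda\times\{\pm e_i\}$. These are disjoint complex tori of square zero, and each meets $f$ transversely in two points. They are homologous, because their preimages are homologous and $H_2(R)$ is torsion-free. The image of $\pi_1(C_i)$ is $\Lambda+\mathbb Zv_i$, so these two images generate $\pi_1(R)$.

Symplectically smooth the four nodes of $C_1\cup C_2\cup f$. This gives a connected symplectic surface $\Sigma_0$ with
$$[\Sigma_0]^2=8,\qquad e(\Sigma_0)=0+0+2-2\cdot4=-6,\qquad[\Sigma_0]\equiv[f]\pmod 2 .$$
So $\Sigma_0$ has genus four, is dual to $w_2(R)$, and carries $\pi_1(R)$.

Blow up eight points of $\Sigma_0$. We obtain $Z=R\#8\overline{\mathbb{CP}}{}^2$, with $(e,\sigma)=(8,-8)$. The proper transform $\Sigma$ is symplectic, has square zero, and is dual to $w_2(Z)$. Hence $Z-\Sigma$ is spin.

A punctured exceptional sphere is a disk bounding the meridian of $\Sigma$. So $G=\pi_1(Z-\Sigma)=\mathbb Z^2$, and $h\colon H_1(\Sigma)\to\mathbb Z^2$ is onto.

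*Step 2: the involution.* Write $h(x)=(p\cdot x,\ p'\cdot x)$ with $p,p'\in H_1(\Sigma)$. The integral symplectic group acts transitively on primitive vectors. Using this twice, choose a symplectic basis $A_i,B_i$, $1\le i\le4$, with
$$p\in\langle A_1\rangle,\qquad p'\in\langle A_1,B_1,A_2\rangle.$$
Then $h$ vanishes on $A_3,B_3,A_4,B_4$. Choose $v,w\in\langle A_1,B_1,A_2,B_2\rangle$ that map to a basis of $\mathbb Z^2$, and set
$$a_1=v+A_3,\qquad b_1=w+(1-v\cdot w)B_3,\qquad a_2=A_4,\qquad b_2=B_4.$$
We have $a_1\cdot b_1=a_2\cdot b_2=1$, and the two pairs are orthogonal. They therefore extend to a symplectic basis $a_i,b_i$, $1\le i\le 4$, with
$$h(a_1),h(b_1)\text{ a basis of }\mathbb Z^2,\qquad h(a_2)=h(b_2)=0. \tag{4}$$

Now take a surface of genus two in $\mathbb R^3$ that is symmetric about a plane and meets the plane in three circles. Attach two more handles that are mirror images of each other. The mapping class group surjects onto $Sp(8,\mathbb Z)$. So we can identify this model with $\Sigma$ in such a way that $a_i,b_i$ are its standard curves, and handles 1 and 2 are the mirror pair. The reflection $r$ then satisfies
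$$ra_1=a_2,\qquad rb_1=-b_2,\qquad ra_i=a_i,\quad rb_i=-b_i\quad(i=3,4).$$
It fixes the curve $\gamma=a_3$ pointwise. The curves $a_1,b_1,a_2,b_2$ miss $\gamma$. By (4), their images under the map (2) generate $\mathbb Z^2\oplus\mathbb Z^2$.

*Step 3: the spin structure.* Fix a framing of $\Sigma$ and a spin structure on $Z-\Sigma$. Let $q$ be the quadratic form induced on the push-off of $\Sigma$. Twisting by
$$\alpha\in H^1(Z-\Sigma;\mathbb Z_2)=\operatorname{Hom}(\mathbb Z^2,\mathbb Z_2)$$
replaces $q$ by $q+\alpha\circ h$. By (4), this changes $q(a_1)$ and $q(b_1)$ arbitrarily, and leaves $q(a_2)$ and $q(b_2)$ alone.

We may therefore assume $q(a_1)=q(a_2)$ and $q(b_1)=q(b_2)$. Then $q$ and $q\circ r$ agree on a basis, so they are equal.

Proposition 3(a) now gives a marked manifold with $e=8+2\cdot4-2=14$ and $\sigma=-8$. ∎

## 8. Proofs of the theorems

Put $j=b-2a+1$. A manifold with finite fundamental group and form $Q_{a,b}$ has
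$$e=12a+2j,\qquad\sigma=-8a.$$
Conversely, a marked manifold has an even indefinite form, which is determined by $e$ and $\sigma$.

*Proof of Theorem A.* We must realize all $a\ge1$ and $j\ge0$. We start from the following marked manifolds with group $\mathbb Z_2$.

* Proposition 8 gives $(a,j)=(1,0)$ and $(1,1)$ in type (iii).
* Proposition 7, with $M$ an elliptic K3 surface, gives $(2,0)$ and $(2,1)$ in both types.

Apply Proposition 4 with the connectors of Lemma 6(b) and (c). They change $(a,j)$ to $(a,j+2)$ and $(a+2,j)$, respectively. Each result is again marked, with group $\mathbb Z_2$ and the same type. By iterating, we reach all $a\ge1$, $j\geq0$ in type (iii), and all even $a\ge2$, $j\ge0$ in type (ii).

Apply Proposition 4 once more, with the connector of degree $n/2$ from Lemma 5. This changes the group to $\mathbb Z_n$ and preserves $e$, $\sigma$ and the type. Proposition 2 finishes the proof. ∎

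*Proof of Theorem B.* We use the following result of [Ba], established there in the proof of its Theorem A: there is a symplectic manifold $M$ homeomorphic to $\#_3(S^2\times S^2)$ that contains a symplectic torus of square zero with simply connected complement.

Proposition 7 gives $(a,j)=(0,4)$ and $(0,5)$ in both types. These are the cases $b=3$ and $b=4$. Proposition 4 with Lemma 6(b) then gives every $b\ge3$. Change the group and apply Proposition 2 as before. ∎

Without [Ba], one can take for $M$ the manifold homeomorphic to $\#_{13}(S^2\times S^2)$ from [BH, Addendum 11]. The same proof then gives Theorem B for $b\ge13$.
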